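\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dod}{\overset{d}{\to}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{A short proof of the central limit theorem for the number of zero increments in the random walk with barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
\noindent
Marynych and Verovkin (2014) showed that the number $V_n$ of zero increments in the random walk with barrier $n$ is asymptotically normal when the tail of the step is close to a power with exponent $-\alpha$, $\alpha\in(0,1)$. We give a short elementary proof, which compares the generating function of $V_n$ with a power of $n$ by induction. It uses neither renewal theory nor probability metrics. It also yields the convergence of all moments and needs no additional assumption when $\alpha\leq 1/2$.
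\end{abstract}
\noindent {\em Keywords}: random walk with barrier, central limit theorem, generating function, linear recursion

\section{Introduction}

Consider a positive integer-valued random variable $\xi$, write $p_j:=\mmp\{\xi=j\}$, and suppose throughout that $p_1>0$. Given $n\in\mn$ and independent copies $\xi_1,\xi_2,\ldots$ of $\xi$, the random walk with barrier $n$ starts at $R_0^{(n)}:=0$ and rejects every step that would take it to $n$ or beyond:
$$
R_k^{(n)}:=R_{k-1}^{(n)}+\xi_k1_{\{R_{k-1}^{(n)}+\xi_k<n\}},\quad k\in\mn.
$$
It comes to rest at the almost surely finite time $T_n:=\inf\{k\geq 0:R_k^{(n)}=n-1\}$. We are interested in the number of rejected steps, or zero increments, up to that time,
$$
V_n:=\#\{1\leq k\leq T_n: R_k^{(n)}=R_{k-1}^{(n)}\}.
$$

Limit laws for the number $T_n-V_n$ of accepted steps were found in \cite{IksMoe}, and a scaling limit of the whole path in \cite{HaaMie}. According to \cite{IksNeg}, $V_n$ converges in distribution if $\me\xi<\infty$, and obeys a weak law of large numbers if the tail of $\xi$ varies regularly with index $-\alpha$, $\alpha\in(0,1)$. The fluctuations in the latter case were identified by Marynych and Verovkin \cite{MarVer} under the hypothesis
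\begin{equation}\label{tail}
\mmp\{\xi\geq n\}=cn^{-\alpha}+O(n^{-(\alpha+\varepsilon)}),\quad n\to\infty.
\end{equation}
For $\alpha\leq 1/2$, Theorem 1.1 in \cite{MarVer} (we refer to the arXiv version) also requires $\sup_n np_n/\mmp\{\xi>n\}<\infty$. We reprove that theorem here, without the last condition.

Let $\eta$ have the beta $(1-\alpha,\alpha)$ law. With $\psi:=\Gamma'/\Gamma$, the constants in the theorem are
$$
\mu_\alpha:=-\me\log\eta=\psi(1)-\psi(1-\alpha),\qquad
\sigma_\alpha^2:={\rm Var}(\log\eta)=\psi'(1-\alpha)-\psi'(1).
$$

\begin{thm}\label{main}
If \eqref{tail} holds for some $c>0$, $\alpha\in(0,1)$ and $\varepsilon>0$, then
$$
Z_n:=\frac{V_n-\mu_\alpha^{-1}\log n}{\sqrt{\sigma_\alpha^2\mu_\alpha^{-3}\log n}}\dod\mathcal{N}(0,1),\quad n\to\infty.
$$
All moments and absolute moments of $Z_n$, in particular $\me|Z_n|$, converge to those of the standard normal law $\mathcal{N}(0,1)$.
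\end{thm}

The proof in \cite{MarVer} splits the path at the first \emph{rejected} step. The distance to the barrier at that moment is the undershoot of an ordinary random walk, whose law is not explicit. Its rate of convergence is estimated in the Wasserstein distance with the help of renewal theorems for infinite mean, and $V_n$ is then compared with a renewal counting process. Alsmeyer and Marynych \cite{AlsMar} extended this comparison to general decreasing Markov chains, taking such a rate of convergence as a hypothesis.

We split the path at the first \emph{accepted} step instead. The resulting recursion for $\me z^{V_n}$ has explicit coefficients, and a suitable power $n^s$ nearly solves it. The error is absorbed by one more power, $n^{-\delta}$. The only limit theorem we quote is the continuity theorem for moment generating functions.

The general tools are known. Bounding a Laplace transform from both sides through recursive inequalities is the method of Aldous and Pittel \cite{AldPit} for the critical beta-splitting tree. In their estimate of the mean height, the sequence $1-1/n$ absorbs the error much as $n^{-\delta}$ does here. Powers of $n$ serve as test functions for non-increasing Markov chains in \cite{HaaMie}, and the function $\varphi-1$ below is, up to scaling, the Laplace exponent that appears in \cite{HaaMie,IksMoe}. The calculation in Section \ref{proof_main} is the usual one for quasi-powers, see \cite{Hwang}.

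Section \ref{recursion} sets up the recursion and Section \ref{proofs} deduces Theorem \ref{main} from it. The one estimate that relies on the form of \eqref{tail} is proved in the Appendix.

\section{Generating function and its recursion}\label{recursion}

Put $q(y):=\mmp\{\xi\geq y\}$ for real $y>0$. Our assumptions give $0<q(n)\leq q(2)<1$ for $n\geq 2$. Fix $z\in(0,1/q(2))$ and let $f(n):=\me z^{V_n}$, so that $f(1)=1$.

Let $n\geq 2$, $k\geq 0$ and $1\leq j<n$. With probability $q(n)^kp_j$ the walk begins with $k$ zero increments followed by a jump of size $j$. Given this event, $V_n-k$ has the law of $V_{n-j}$. Summing over $k$ and $j$ we get
\begin{equation}\label{rec}
f(n)=\frac{1}{1-zq(n)}\sum_{j=1}^{n-1}p_jf(n-j),\quad n\geq 2.
\end{equation}
In particular, every $f(n)$ is finite. Equation \eqref{rec} says that $Df=0$, where $D$ is the linear operator
$$
Dg(n):=(1-zq(n))g(n)-\sum_{j=1}^{n-1}p_jg(n-j),\quad n\geq 2,
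$$
acting on sequences $g:\mn\to\mr$. Since $1-zq(n)>0$, induction on $n$ shows that
\begin{equation}\label{pos}
g(1)=0\ \text{ and }\ Dg\geq 0\quad\text{imply}\quad g\geq 0.
\end{equation}

For the powers $h_s(n):=n^s$, $s\in\mr$, the equality $1=q(n)+\sum_{j<n}p_j$ gives
\begin{equation}\label{pow}
Dh_s(n)=q(n)\big(\varphi_n(s)-z\big)n^s,
\end{equation}
where
\begin{equation}\label{phin}
\varphi_n(s):=1+\frac{1}{q(n)}\sum_{j=1}^{n-1}p_j\big(1-(1-j/n)^s\big).
\end{equation}
Lemma \ref{rate} in the Appendix shows that near $s=0$ the functions $\varphi_n$ converge at a polynomial rate to
\begin{equation}\label{phi}
\varphi(s):=\frac{1}{\me\eta^s}=\frac{\Gamma(1+s)\Gamma(1-\alpha)}{\Gamma(1+s-\alpha)},\quad s>\alpha-1.
\end{equation}
We therefore take $z=\varphi(s)$ and compare $f$ with $h_s$.

\section{Proofs}\label{proofs}

The comparison gives the following bound, which is uniform in $n$.

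\begin{assertion}\label{quasi}
If \eqref{tail} holds, then there are $K>0$ and $s_0>0$ such that, for all $n\in\mn$ and $|s|\leq s_0$, the expectation $\me\,\varphi(s)^{V_n}$ is finite and
$$
\Big|\frac{n^s}{\me\,\varphi(s)^{V_n}}-1\Big|\leq K|s|.
$$
\end{assertion}

\begin{proof}
Take $\delta$ and $C$ from Lemma \ref{rate}. By \eqref{phin} and $p_1>0$, we have $\varphi_n(-\delta)<1$ for every $n\geq 2$. The limit $\varphi(-\delta)=1/\me\eta^{-\delta}$ of these numbers is also less than $1$. Hence there is $b>0$ with
$$
\varphi_n(-\delta)\leq 1-2b,\quad n\geq 2.
$$
As $\varphi$ is continuous and $\varphi(0)=1$, we can choose $s_0\in(0,\delta]$ so that $1-b\leq\varphi(s)<1/q(2)$ for $|s|\leq s_0$. Fix such an $s$ and define $f$ and $D$ with $z=\varphi(s)$. By \eqref{pow}, Lemma \ref{rate} and the inequality $s-2\delta\leq-\delta$,
$$
|Dh_s(n)|\leq C|s|\,q(n)n^{-\delta}\quad\text{and}\quad -Dh_{-\delta}(n)\geq b\,q(n)n^{-\delta},\quad n\geq 2.
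$$
Put $K:=C/b$ and
$$
g_\pm:=K|s|(f-h_{-\delta})\pm(f-h_s).
$$
Both sequences vanish at $n=1$. Since $Df=0$, the two bounds above give $Dg_\pm\geq 0$. Thus $g_\pm\geq 0$ by \eqref{pos}, that is,
$$
|f(n)-n^s|\leq K|s|\big(f(n)-n^{-\delta}\big)\leq K|s|f(n),\quad n\in\mn.
$$
It remains to divide by $f(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof_main}

By \eqref{phi},
$$
\log\varphi(s)=-\log\me e^{s\log\eta}=\mu_\alpha s-\tfrac12\sigma_\alpha^2s^2+O(|s|^3),\quad s\to 0.
$$
Since $\mu_\alpha>0$, for small $|t|$ the equation $\varphi(s)=e^t$ has a solution
$$
s(t)=\mu_\alpha^{-1}t+\tfrac12\sigma_\alpha^2\mu_\alpha^{-3}t^2+O(|t|^3),\quad t\to 0.
$$
Fix $u\in\mr$ and put $t_n:=u/\sqrt{\sigma_\alpha^2\mu_\alpha^{-3}\log n}$. Then $s(t_n)\to 0$, so Proposition \ref{quasi} gives $\me e^{t_nV_n}\sim n^{s(t_n)}$. Therefore
$$
\me e^{uZ_n}\sim\exp\Big(\big(s(t_n)-\mu_\alpha^{-1}t_n\big)\log n\Big)\to e^{u^2/2},\quad n\to\infty.
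$$
The continuity theorem \cite{Curtiss} states that $Z_n\dod Z$ whenever $\me e^{uZ_n}\to\me e^{uZ}<\infty$ for all $u$ in a neighborhood of zero. Hence $Z_n\dod\mathcal{N}(0,1)$. The cases $u=\pm1$ show that $\me e^{|Z_n|}$ is bounded for $n\geq n_0$, say. So $(|Z_n|^r)_{n\geq n_0}$ is uniformly integrable for every $r>0$, and all moments and absolute moments converge. \qed

\section{Appendix}

Here we estimate the difference between the functions \eqref{phin} and \eqref{phi}.

\begin{lemma}\label{rate}
If \eqref{tail} holds, then there are $\delta\in(0,1-\alpha)$ and $C>0$ such that
$$
|\varphi_n(s)-\varphi(s)|\leq C|s|n^{-2\delta},\quad n\geq 2,\quad |s|\leq\delta.
$$
\end{lemma}

\begin{proof}
Decreasing $\varepsilon$ if necessary, assume that $\alpha+\varepsilon<1$, and put $\delta:=\varepsilon/4$. For $|s|\leq\delta$ we have
\begin{align}
\varphi_n(s)&=1+s\int_0^1(1-x)^{s-1}\Big(\frac{q(nx)}{q(n)}-1\Big){\rm d}x,\label{int1}\\
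\varphi(s)&=1+s\int_0^1(1-x)^{s-1}(x^{-\alpha}-1)\,{\rm d}x.\label{int2}
\end{align}
To obtain \eqref{int1}, insert $1-(1-j/n)^s=s\int_0^{j/n}(1-x)^{s-1}{\rm d}x$ into \eqref{phin} and use $\sum_{nx\leq j<n}p_j=q(nx)-q(n)$. For $s>0$ the right-hand side of \eqref{int2} equals $s{\rm B}(s,1-\alpha)=\varphi(s)$, where ${\rm B}$ is the beta function. The identity extends to $s\geq-\delta$ by analytic continuation, because the bound $0\leq x^{-\alpha}-1\leq x^{-\alpha}(1-x)$ makes the integral analytic for ${\rm Re}\,s>-1$.

We thus have to estimate $\Delta_n(x):=|q(nx)/q(n)-x^{-\alpha}|$. We claim that
\begin{equation}\label{delta}
\Delta_n(x)\leq C_1n^{-2\delta}x^{-\alpha-\varepsilon}(1-x)^{2\delta},\quad n\geq 2,\quad x\in(0,1),
\end{equation}
for some constant $C_1$.

If $1-x<1/n$, then $q(nx)=q(n)$ because $\xi$ is integer-valued. Hence $\Delta_n(x)=x^{-\alpha}-1\leq x^{-\alpha}(1-x)$, and \eqref{delta} follows from $1-x\leq(1-x)^{4\delta}\leq n^{-2\delta}(1-x)^{2\delta}$.

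Now let $1-x\geq 1/n$. There is a constant $C_2$ such that the remainder $\rho(y):=q(y)-cy^{-\alpha}$ satisfies $|\rho(y)|\leq C_2y^{-\alpha-\varepsilon}$ for all real $y>0$. For $y\leq 1$ this holds since $q(y)=1$. For $y>1$ it follows from \eqref{tail}, since $q(y)=q(\lceil y\rceil)$ and $0\leq y^{-\alpha}-\lceil y\rceil^{-\alpha}\leq y^{-\alpha-1}$. Consequently,
$$
\Delta_n(x)=\frac{|\rho(nx)-x^{-\alpha}\rho(n)|}{q(n)}\leq\frac{2C_2}{n^\alpha q(n)}\,n^{-\varepsilon}x^{-\alpha-\varepsilon}.
$$
This gives \eqref{delta}, because $\inf_n n^\alpha q(n)>0$ and $n^{-\varepsilon}=n^{-4\delta}\leq n^{-2\delta}(1-x)^{2\delta}$.

Subtracting \eqref{int2} from \eqref{int1} and using \eqref{delta} together with $s\geq-\delta$, we arrive at
$$
|\varphi_n(s)-\varphi(s)|\leq C_1|s|n^{-2\delta}\int_0^1x^{-\alpha-\varepsilon}(1-x)^{\delta-1}{\rm d}x.
$$
The last integral is finite, which proves the lemma.
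\end{proof}

\end{document}
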